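\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\pv}[1]{\mathsf{#1}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ov}{\overline}
\newcommand{\malcev}{\mathbin{\text{\textcircled{\scriptsize m}}}}

\begin{document}
\title{A Hall pseudovariety of groups that is not arboreous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the analogues, in the pro-$\pv H$ topology on a free group, of
M.~Hall's theorem and of the Ribes--Zalesski\u\i\ product theorem. First we
show that a nontrivial pseudovariety $\pv H$ of solvable groups of bounded
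Fitting length satisfies the product theorem if and only if
$\pv H=\pv{G_p}\ast\pv H$ for some prime $p$. We then construct a decidable
pseudovariety of metanilpotent groups which satisfies Hall's theorem and is
freely indexed, but for which a product of two finitely generated closed
subgroups need not be closed. It follows that Hall pseudovarieties need not be
arboreous, which settles a problem left open by Auinger and Steinberg. Finally,
we deduce that the equations $\pv{PH}=\pv J\ast\pv H$ and
$\pv J\ast\pv H=\pv J\malcev\pv H$ do not have the same solutions.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of M.~Hall, the profinite topology of a free group makes every
finitely generated subgroup closed~\cite{Hall}. Ribes and Zalesski\u\i\
extended this to products of finitely many such subgroups~\cite{RZ1}, and later
to products of finitely generated closed subgroups in the pro-$p$
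topology~\cite{RZ2}. Auinger and Steinberg studied both statements for an
arbitrary pseudovariety of groups $\pv H$, calling $\pv H$ \emph{Hall} when the
analogue of the first holds, and proving the analogue of the second for the
\emph{arboreous} pseudovarieties~\cite{AS1,AS2}. They showed that the Hall
pseudovarieties are the solutions of $\pv{PH}=\pv J\ast\pv H$ and that the
arboreous ones are the solutions of $\pv J\ast\pv H=\pv J\malcev\pv H$. Every
locally extensible pseudovariety is arboreous, and every arboreous one is Hall.
Whether every Hall pseudovariety is arboreous was left open.

For supersolvable groups, Auinger and Steinberg proved that these properties
coincide, and that they are equivalent to being freely indexed~\cite{AS3}.
Auinger carried the theory over to formations~\cite{Au}, and Auinger and Bors
found arboreous formations that are not locally extensible~\cite{AB}. To our
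knowledge, no pseudovariety or formation was known to be Hall without being
arboreous. In this paper, we construct such a pseudovariety for each pair of
distinct primes $p,q$. It consists of extensions of $p$-groups by $q$-groups,
and it is freely indexed, so that the result for supersolvable groups already
fails for metanilpotent ones. We also determine all the arboreous
pseudovarieties of bounded Fitting length: they are those for which
$\pv H=\pv{G_p}\ast\pv H$ for some prime $p$. In particular, they are locally
extensible.

Our treatment of products starts from an idea of Almeida, Shahzamanian and
Steinberg~\cite[Proposition~2.2 and Example~2.4]{ASS}. Since the Sylow subgroups
of a finite nilpotent group commute, the nil-closure of a product of subgroups
can be found one prime at a time, and the product may fail to be closed because
its factors are large at different primes. We apply this to nilpotent subgroups
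of groups that are not themselves nilpotent, with one factor taking care of a
prime $p$ and the other of all remaining primes. To obtain the Hall property
without the product theorem, we replace wreath products by twisted wreath
products. The twisting comes from a metabelian variant of a construction of
Malestein and Putman~\cite{MP}.

\section{The Hall property and the product theorem}

Throughout, $\pv H$ is a nontrivial pseudovariety of finite groups, and free
groups have finite rank and carry the pro-$\pv H$ topology. Thus a subgroup of a
free group $F$ is open when it contains a normal subgroup $N$ with
$F/N\in\pv H$. An element $w$ lies in the closure $\Cl(X)$ of $X\subseteq F$
when $\rho(w)\in\rho(X)$ for every homomorphism $\rho$ from $F$ onto a member of
$\pv H$. It is enough to test those $\rho$ through which finitely many given
homomorphisms to members of $\pv H$ factor.

A subgroup of the free group $F(A)$ on $A$ is \emph{$\pv H$-extendible} if it is
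the fundamental group, at the base vertex, of a connected subgraph of the
Schreier graph of an open subgroup~\cite{MSW}. Such a subgroup is a free factor
of that open subgroup. The pseudovariety $\pv H$ is said to be:
\begin{itemize}
\item \emph{Hall}, if every free factor of an open subgroup of a free group is
closed (so that every $\pv H$-extendible subgroup is closed);
\item \emph{arboreous}, if any two vertices of the Cayley graph of a finitely
generated free pro-$\pv H$ group lie in a smallest connected closed subgraph;
\item \emph{locally extensible}, if for each $G\in\pv H$ there is a prime $p$
such that $C_p\wr G\in\pv H$;
\item \emph{freely indexed}, if in a free pro-$\pv H$ group of finite rank
$d\geq 1$ the least number of generators of an open subgroup of index $j$ is
always $1+j(d-1)$ (cf.~\cite{LvdD}).
\end{itemize}

\begin{thm}[\cite{AS1}]\label{t:AS}
Every locally extensible pseudovariety is arboreous. If $\pv H$ is arboreous,
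then every product of finitely many $\pv H$-extendible subgroups of a free group
is closed.
\end{thm}

We write $\pv{G_p}$ and $\pv{G_{nil}}$ for the pseudovarieties of finite
$p$-groups and of finite nilpotent groups. For pseudovarieties of groups,
$\pv V\ast\pv W$ consists of the groups having a normal subgroup in $\pv V$ with
quotient in $\pv W$. The smallest normal subgroup of a finite group $G$ with
quotient in $\pv W$ is denoted $G^{\pv W}$. For an integer $n$, we denote by
$G^n$ the subgroup generated by the $n$th powers.

We shall repeatedly use the following fact on coprime
actions~\cite[8.2.2]{KS}. If a finite group $U$ of order prime to $p$ acts on a
finite $p$-group $P$, and $M$ is a $U$-invariant normal subgroup of $P$, then
\begin{equation}\label{e:coprime}
C_{P/M}(U)=C_P(U)M/M.
\end{equation}

\subsection{Closed products and wreath products}\label{s:products}
In this subsection we show that, under a nilpotency hypothesis, the closedness
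of a single product of two subgroups forces a wreath product into $\pv H$. We
begin by describing the two subgroups.

Let $G\neq 1$ and $E$ be groups in $\pv H$. Choose disjoint finite sets $A$ and
$C$, put $F=F(A\cup C)$, and choose onto homomorphisms $\varphi\colon F\to G$
and $\chi\colon F\to E$ with $\varphi(C)=1$ and $\chi(A)=1$. Define
\begin{equation}\label{e:SY}
\begin{aligned}
N_A&=F(A)\cap\ker\varphi, & K&=\langle N_A, C\rangle,\\
S&=\langle gKg^{-1}\mid g\in F(A)\setminus N_A\rangle, & Y&=K\cap\ker\chi.
\end{aligned}
\end{equation}
Note that $N_A\leq S\cap Y$ and that $\chi$ induces an isomorphism $K/Y\cong E$.

\begin{lem}\label{l:SY}
The subgroups $S$ and $Y$ are $\pv H$-extendible, and $K\cap SY=Y$.
\end{lem}

\begin{proof}
In the Cayley graph of $G$ with respect to $A\cup C$, the edges labeled by
letters of $C$ are loops. Let $\Gamma_A$ be the subgraph formed by the edges
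labeled by letters of $A$. Let $\Gamma_1$ be obtained from $\Gamma_A$ by adding
the $C$-loops at the vertex $1$, and $\Gamma_2$ by adding the $C$-loops at all
the other vertices. The fundamental groups of $\Gamma_A$, $\Gamma_1$ and
$\Gamma_2$ at $1$ are $N_A$, $K$ and $S$, respectively. The preimage of
$\Gamma_1$ in the Cayley graph of $G\times E$ is connected and has fundamental
group $Y$. Hence $S$ and $Y$ are $\pv H$-extendible.

A reduced word lies in the fundamental group of a subgraph exactly when it labels
a closed path in that subgraph. As $\Gamma_1\cap\Gamma_2=\Gamma_A$, we get
$K\cap S=N_A\leq Y$. If $sy\in K$ with $s\in S$ and $y\in Y$, then
$s\in K\cap S$, and so $sy\in Y$.
\end{proof}

\begin{prop}\label{p:wreath}
Let $\pv W$ be a pseudovariety of groups with
$\pv H\subseteq\pv{G_{nil}}\ast\pv W$. In the above setting, let $p$ be a prime
dividing $|E^{\pv W}|$. If $SY$ is closed, then $C_p\wr G\in\pv H$.
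\end{prop}

\begin{proof}
Take representatives $k_1,\ldots,k_r$ of the nontrivial cosets of $Y$ in $K$.
None of them lies in $SY$, by Lemma~\ref{l:SY}. Hence there is a homomorphism
$x\mapsto\ov x$ from $F$ onto a group $R\in\pv H$ such that
$\ov{k_i}\notin\ov S\,\ov Y$ for all $i$. We may assume that $\varphi$ and
$\chi$ factor through $R$, and we keep the same names for the induced maps. The
choice of $R$ gives
\begin{equation}\label{e:meet}
\ov S\cap\ov K\leq\ov Y=\ov K\cap\ker\chi.
\end{equation}

Let $L$ be a subgroup of $\ov{F(A)}$ that is minimal subject to $\varphi(L)=G$,
and put $L_0=L\cap\ker\varphi\leq\ov{N_A}$. By minimality, $L_0$ is contained in
the Frattini subgroup of $L$, and so it is nilpotent. Therefore
$L_0=P_0\times U$, where $P_0$ is a $p$-group and $U$ has order prime to $p$.
Both factors are normal in $L$.

The group $R^{\pv W}$ is also nilpotent, so its Sylow $p$-subgroup $P$ is normal
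in $R$. Let $P_1$ be the Sylow $p$-subgroup of $\ov K^{\pv W}\leq R^{\pv W}$.
Then $P_1\leq P$ and $P_1$ is normal in $\ov K$. Since
$\chi(\ov K^{\pv W})=E^{\pv W}$, we have $\chi(P_1)\neq1$. Now $U\leq\ov K$ and
$\chi(U)=1$, so $U$ normalizes $P_1$ and acts trivially on
$P_1/(P_1\cap\ker\chi)$. By~\eqref{e:coprime}, there is an element $z\in P_1$
that commutes with $U$ and satisfies $\chi(z)\neq1$. By~\eqref{e:meet},
$z\notin\ov S$.

Consider the subgroups
\[
B=\langle P_0,\ gzg^{-1}\mid g\in L\rangle,\qquad
B_1=\langle P_0,\ gzg^{-1}\mid g\in L\setminus L_0\rangle .
\]
The group $B$ is normalized by $L$, and it is a $p$-group since it lies in
$PP_0$. It is centralized by $U$, because $U$ is normal in $L$ and commutes with
$P_0$ and $z$. The conjugates of $z$ under $L_0$ are conjugates under $P_0$, and
so $B=\langle B_1,z\rangle$. On the other hand, $B_1\leq\ov S$, whence
$B_1\neq B$. A maximal subgroup of $B$ containing $B_1$ is normal of index $p$
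and does not contain $z$. Thus there is a homomorphism
$\theta\colon B\to\FF_p$ with $\theta(B_1)=0$ and $\theta(z)=1$.

Put $M=B'B^pP_0$, a normal subgroup of $BL$ on which $\theta$ vanishes, and let
$V=B/M$. Both $P_0$ and $U$ act trivially on $V$, so $V$ is an $\FF_pG$-module,
generated by $v=zM$. For $g\in G$, the value $\theta(gv)$ is $1$ if $g=1$ and is
$0$ otherwise. The translates of $v$ are therefore linearly independent, and
$V\cong\FF_pG$.

Finally, $V$ is an abelian normal subgroup of $T=BL/M\in\pv H$, and
$T/C_T(V)\cong G$. The subgroup $\{(t_1,t_2)\mid t_1V=t_2V\}$ of $T\times T$ is
isomorphic to $V\rtimes T$, and this group maps onto
$V\rtimes G\cong C_p\wr G$. Hence $C_p\wr G\in\pv H$.
\end{proof}

\begin{thm}\label{t:fitting}
Suppose that $\pv H\subseteq\pv{G_{nil}}\ast\pv W$ and
$\pv H\not\subseteq\pv W$ for some pseudovariety of groups $\pv W$. This holds,
in particular, if $\pv H$ consists of solvable groups of bounded Fitting length.
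Then the following are equivalent.
\begin{enumerate}
\item The product of any two $\pv H$-extendible subgroups of a free group is
closed.
\item $\pv H$ is arboreous.
\item $\pv H$ is locally extensible.
\item $\pv H=\pv{G_p}\ast\pv H$ for some prime $p$.
\end{enumerate}
\end{thm}

\begin{proof}
If the largest Fitting length of a member of $\pv H$ is $k$, then we may take for
$\pv W$ the solvable groups of Fitting length at most $k-1$.

Clearly (4) implies (3), and Theorem~\ref{t:AS} shows that (3) implies (2) and
that (2) implies (1). Assume (1). Choose $E\in\pv H\setminus\pv W$ and a prime
$p$ dividing $|E^{\pv W}|$. By Lemma~\ref{l:SY} and
Proposition~\ref{p:wreath}, $C_p\wr G\in\pv H$ for every nontrivial $G\in\pv H$,
and hence also for $G=1$. By the Kaloujnine--Krasner theorem, an extension of an
elementary abelian $p$-group by $G$ embeds in a direct power of $C_p\wr G$.
Induction on the order of the normal $p$-subgroup now gives
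$\pv{G_p}\ast\pv H\subseteq\pv H$.
\end{proof}

\subsection{Twisted wreath products and the Hall property}
Let $N_0$ be a normal subgroup of a finite group $L$ and let $V$ be a finite
$N_0$-module. The semidirect product $(\Ind_{N_0}^LV)\rtimes L$ is a twisted
wreath product in the sense of Neumann~\cite{Neu}. Let us call $\pv H$
\emph{weakly extensible} if, for each $G\in\pv H$, one can choose $L$, $N_0$ and
$V\neq0$ so that
\[
L/N_0\cong G\qquad\text{and}\qquad(\Ind_{N_0}^LV)\rtimes L\in\pv H .
\]
Local extensibility is the case in which $N_0=1$. We show that the weaker
condition still yields the Hall property. The argument is a twisted form of the
familiar one that counts, modulo $p$, how often a path crosses an edge of a
Cayley graph (cf.~\cite{AS1,Au}).

Recall that a \emph{derivation} from a group $N$ to an $N$-module $V$ is a map
satisfying $\delta(xy)=\delta(x)+x\delta(y)$. Its zero set is a subgroup. A
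derivation is determined by its values on a generating set, and if $N$ is free,
then its values on a basis may be prescribed arbitrarily.

\begin{lem}\label{l:der}
Let $\pv H$ be weakly extensible and let $N$ be an open normal subgroup of a free
group $F$. Then there are a finite $N$-module $V\neq0$ and an open normal
subgroup $N_1\leq N$ of $F$ such that $N_1$ acts trivially on $V$ and every
derivation $N\to V$ vanishes on $N_1$.
\end{lem}

\begin{proof}
Choose $L$, $N_0$ and $V$ for the group $G=F/N$, and lift the quotient map
$F\to G$ to a homomorphism $\psi\colon F\to L$. Then $N$ acts on $V$, and $F$
acts on $W=\Ind_{N_0}^LV$. The module $W$ is the direct sum of $|G|$ translates
of $V$. These are permuted transitively by $F$, and the stabilizer of $V$ is $N$.
Thus $W$ is the $F$-module coinduced from $V$.

Let $\pi\colon W\to V$ be the projection. By Shapiro's
lemma~\cite[III.6.2]{Brown}, the map $\Delta\mapsto\pi\Delta|_N$ on derivations
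induces an isomorphism $H^1(F,W)\to H^1(N,V)$. Its image contains the principal
derivations because $\pi$ is onto. So each derivation $\delta\colon N\to V$ has
the form $\pi\Delta|_N$. The map $x\mapsto(\Delta(x),\psi(x))$ is a homomorphism
from $F$ to $W\rtimes L\in\pv H$. Its kernel is open, lies in $N$, acts trivially
on $V$, and is annihilated by $\delta$. There are only finitely many derivations
$\delta$, and we let $N_1$ be the intersection of the corresponding kernels.
\end{proof}

\begin{lem}\label{l:edge}
Let $\pv H$ be weakly extensible, let $N$ be an open normal subgroup of a free
group $F$, and let $N\leq O\leq F$. Let $\Gamma$ be the Cayley graph of $O/N$
with respect to a basis of $O$. Suppose that $n\in N$ is the label of a closed
path at $1$ that crosses an edge $f$ of $\Gamma$ exactly once. Then
$n\notin\Cl(N_f)$, where $N_f$ is the group of labels of the closed paths at $1$
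that avoid $f$.
\end{lem}

\begin{proof}
The existence of the path shows that removing $f$ does not disconnect $\Gamma$.
Hence $N=N_f\ast\langle t\rangle$, where $t$ labels a closed path crossing $f$
once, and $n=xt^{\pm1}y$ with $x,y\in N_f$. Take $V$ as in Lemma~\ref{l:der}, and
let $\delta\colon N\to V$ be a derivation with $\delta(N_f)=0$ and
$\delta(t)\neq0$. Then $\delta(n)=x\delta(t^{\pm1})\neq0$. The zero set of
$\delta$ is an open, and hence closed, subgroup of $F$. It contains $N_f$ but
not $n$.
\end{proof}

\begin{prop}\label{p:hall}
Every weakly extensible pseudovariety is Hall and freely indexed.
\end{prop}

\begin{proof}
Let $F$ be a free group. We first check that $\Cl(1)=1$. Otherwise, let $w$ be a
shortest nontrivial reduced word in $\Cl(1)$, and choose an open normal subgroup
$N$ containing no shorter nontrivial reduced word. Then $w$ labels a simple
closed path in the Cayley graph of $F/N$. This path crosses its first edge
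exactly once, which contradicts Lemma~\ref{l:edge}.

Now let $X$ be a free factor of an open subgroup $O$, and extend a basis of $X$
to a basis of $O$. Suppose that $w\in\Cl(X)\setminus X$. Since $O$ is closed, $w$
can be written as a reduced word in this basis. Choose an open normal subgroup
$N\leq O$ of $F$ modulo which the prefixes of $w$ are pairwise distinct. In the
Cayley graph of $O/N$, the path from $1$ labeled by $w$ is simple. As
$w\notin X$, it contains an edge $f$ whose label is not in the basis of $X$.

There is $x\in X$ such that $n=wx^{-1}$ belongs to $N$. Reading $w$ and then
$x^{-1}$ gives a closed path that crosses $f$ exactly once. However, $\Cl(X)$ is
a subgroup and $N$ is open, so that
\[
n\in\Cl(X)\cap N\subseteq\Cl(X\cap N)\subseteq\Cl(N_f).
\]
This contradicts Lemma~\ref{l:edge}. Thus $X$ is closed and $\pv H$ is Hall.

Finally, let $F$ have rank $d\geq1$, and let $\widehat F$ be its pro-$\pv H$
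completion. An open normal subgroup $\widehat N$ of index $j$ in $\widehat F$ is
the closure of an open normal subgroup $N$ of $F$, which is free of rank
$r=1+j(d-1)$. With the notation of Lemma~\ref{l:der}, the group $N/N_1$ is a
continuous quotient of $\widehat N$ and has $|V|^r$ derivations into $V$. So
$\widehat N$ cannot be generated by fewer than $r$ elements. An arbitrary open
subgroup contains such an $\widehat N$. If it had fewer generators than the
Schreier formula predicts, then so would $\widehat N$, by Schreier's inequality.
The same inequality gives the upper bound.
\end{proof}

\subsection{A Hall pseudovariety without the product theorem}
Fix distinct primes $p$ and $q$, and put $e=q^3$. Let $\pv H_{p,q}$ be the class
of all groups $G\in\pv{G_p}\ast\pv{G_q}$ whose normal Sylow $p$-subgroup $P$
satisfies
\begin{equation}\label{e:def}
C_P(U^e)\leq C_P(U'')\qquad\text{for every $q$-subgroup $U$ of $G$.}
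\end{equation}
Membership in this class is evidently decidable.

\begin{lem}\label{l:pv}
The class $\pv H_{p,q}$ is a pseudovariety containing $\pv{G_p}$ and $\pv{G_q}$.
\end{lem}

\begin{proof}
Condition~\eqref{e:def} is trivial for $p$-groups and for $q$-groups, and it
passes to subgroups. Suppose that $U$ is a $q$-subgroup of $G_1\times G_2$, with
projections $U_1$ and $U_2$. Then $U^e$ projects onto $U_i^e$ and
$U''\leq U_1''\times U_2''$, so the condition passes to direct products.

Let $\ov G$ be a quotient of $G\in\pv H_{p,q}$. A $q$-subgroup $\ov U$ of $\ov G$
is the image of a Sylow $q$-subgroup $U$ of its preimage. By~\eqref{e:coprime},
an element of $\ov P$ centralized by $\ov U^e$ is the image of an element of
$C_P(U^e)$. It is therefore centralized by $\ov U''$.
\end{proof}

To prove that $\pv H_{p,q}$ is weakly extensible, we need modules on which many
$e$th powers have no fixed vectors. Malestein and Putman~\cite{MP} constructed
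representations of a free group $\Phi$, through finite $q$-groups, in which no
element outside $\Phi'\Phi^q$ fixes a nonzero vector. Their idea is to arrange
that a suitable power of each such element is a nontrivial scalar. The next lemma
follows this idea. The additional point, which is essential for us, is that the
derived length of the $q$-group does not depend on the rank of $\Phi$.

\begin{lem}\label{l:MP}
Let $\Phi$ be a nontrivial free group. There are a multiple $m$ of $e$ and a
finite $\FF_p\Phi$-module $V\neq0$ such that $\Phi$ acts on $V$ through a
metabelian $q$-group and, for every $x\in\Phi\setminus\Phi'\Phi^q$, the element
$x^m$ fixes no nonzero vector of $V$.
\end{lem}

\begin{proof}
Let $n$ be the rank of $\Phi$. Put $m=q^{3n}$ and $\FF=\FF_{q^n}$. Then
$a^{m-1}=1$ for all nonzero $a\in\FF$. Let $\Lambda=\FF[t]/(t^m)$, and consider
the finite metabelian $q$-group
\[
D=\left\{\begin{pmatrix}\alpha&u\\0&1\end{pmatrix}\ \middle|\
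\alpha\in1+t\Lambda,\ u\in\Lambda\right\}.
\]
For $h\in D$, let $a(h)$ be the coefficient of $t$ in $\alpha$ and let $b(h)$ be
the constant term of $u$. The map $(a,b)$ is a homomorphism from $D$ onto the
additive group $\FF^2$. For $\beta\in\FF$, let $z(\beta)$ be the element of $D$
with $\alpha=1$ and $u=\beta t^{m-1}$; it is central. Since $m$ is a power of the
characteristic, we have $\alpha^m=1$ and
$1+\alpha+\cdots+\alpha^{m-1}=(\alpha-1)^{m-1}=a(h)^{m-1}t^{m-1}$. Consequently,
\begin{equation}\label{e:power}
h^m=\begin{cases}z(b(h))&\text{if $a(h)\neq0$,}\\ 1&\text{if $a(h)=0$.}\end{cases}
\end{equation}

For $x\in\Phi$, let $v_1(x),\ldots,v_n(x)\in\FF_q$ be the exponent sums of $x$
modulo $q$ with respect to a basis of $\Phi$. Let $\omega_1,\ldots,\omega_n$ be a
basis of $\FF$ over $\FF_q$. As $\Phi$ is free, there are homomorphisms
$\theta_0,\ldots,\theta_n\colon\Phi\to D$ such that
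\begin{align*}
a\theta_0&=\sum_{j=1}^nv_j\omega_j, & b\theta_0&=\sum_{j=1}^nv_j,\\
a\theta_i&=\sum_{j<i}v_j\omega_j, & b\theta_i&=-v_i\qquad(1\leq i\leq n).
\end{align*}
Let $\theta=(\theta_0,\ldots,\theta_n)$, a homomorphism to the direct product
$\widetilde D$ of $n+1$ copies of $D$. The tuples
$(z(\beta_0),\ldots,z(\beta_n))$ with all $\beta_i\in\FF_q$ form a central
subgroup $Z$ of $\widetilde D$. Take a finite field of characteristic $p$
containing a primitive $q$th root of unity $\zeta$. Let $\lambda$ be the
character of $Z$ sending the above tuple to $\zeta^{\beta_0+\cdots+\beta_n}$, and
let $\Phi$ act on $V=\Ind_Z^{\widetilde D}\lambda$ through $\theta$.

Suppose that $x\notin\Phi'\Phi^q$, and let $s$ be the least index with
$v_s(x)\neq0$. Then $a\theta_i(x)\neq0$ exactly when $i=0$ or $i>s$.
By~\eqref{e:power}, $\theta(x^m)$ belongs to $Z$, and the sum of its parameters
$\beta_i$ is
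\[
\sum_{j=1}^nv_j(x)-\sum_{i>s}v_i(x)=v_s(x).
\]
Hence $x^m$ acts on $V$ as the scalar $\zeta^{v_s(x)}\neq1$.
\end{proof}

We also need the following standard observation.

\begin{lem}\label{l:prim}
Let $\Phi$ be a normal subgroup of a free group $F$ such that $F/\Phi$ is a
finite $q$-group. If $g\in F\setminus\Phi$ has order $d$ modulo $\Phi$, then
$g^d\notin\Phi'\Phi^q$.
\end{lem}

\begin{proof}
The group $\langle g,\Phi\rangle$ is free, so its quotient map onto
$\mathbb Z/d\mathbb Z$ with kernel $\Phi$ lifts to a homomorphism $\eta$ into
$\mathbb Z/qd\mathbb Z$. Since $d>1$ is a power of $q$, the element $\eta(g)$ is
a generator, and so $\eta(g^d)\neq0$. On the other hand, $\eta(\Phi)$ lies in the
subgroup of order $q$, whence $\eta(\Phi'\Phi^q)=0$.
\end{proof}

\begin{prop}\label{p:weak}
The pseudovariety $\pv H_{p,q}$ is weakly extensible.
\end{prop}

\begin{proof}
Let $G\in\pv H_{p,q}$, and write $G=F/N$ with $F$ a nontrivial free group. Let
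$\Phi/N$ be the Sylow $p$-subgroup of $G$, so that $F/\Phi$ is a $q$-group. Take
$m$ and $V$ for the free group $\Phi$ as in Lemma~\ref{l:MP}. Let $M$ be the
intersection of the conjugates in $F$ of the kernel of the action of $\Phi$ on
$V$. Then $\Phi/M$ is a finite metabelian $q$-group, and $F/M$ is a finite
$q$-group. Put
\[
L=F/(N\cap M),\qquad N_0=N/(N\cap M),\qquad W=\Ind_{N_0}^LV .
\]
We have $L/N_0\cong G$. Moreover, $L$ embeds in $G\times F/M$, and so
$L\in\pv H_{p,q}$.

We claim that every $q$-subgroup $U$ of $L$ satisfies
\begin{equation}\label{e:dich}
U''=1\qquad\text{or}\qquad C_W(U^e)=0 .
\end{equation}
Suppose first that $U\leq\Phi/(N\cap M)$. The latter group embeds in
$\Phi/N\times\Phi/M$, where the first factor is a $p$-group. Thus $U$ embeds in
$\Phi/M$, and $U''=1$.

Otherwise, $U$ contains the image of some $g\in F\setminus\Phi$. Let $d$ be the
order of $g$ modulo $\Phi$, and put $x=g^d$. The image of $x$ in $G$ is a
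$q$-element of the $p$-group $\Phi/N$, and so $x\in N$. By Lemma~\ref{l:prim},
$x$ is not in $\Phi'\Phi^q$. As this subgroup is normal in $F$, no conjugate of
$x$ lies in it. Now $W$ is a direct sum of translates $hV$ with $h\in F$. Each of
them is invariant under $N$, and $x^m$ acts on $hV$ as $(h^{-1}xh)^m$ acts on
$V$. By Lemma~\ref{l:MP}, $x^m$ fixes no nonzero vector of $W$. Since $e$ divides
$m$, the image of $x^m$ in $L$ belongs to $U^e$. This proves~\eqref{e:dich}.

It remains to verify~\eqref{e:def} for $W\rtimes L$. This group belongs to
$\pv{G_p}\ast\pv{G_q}$, and its Sylow $p$-subgroup is $P_1=W\rtimes P$, where $P$
is the Sylow $p$-subgroup of $L$. Let $U_1$ be a $q$-subgroup of $W\rtimes L$. It
projects isomorphically onto a subgroup $U$ of $L$, and it acts on $W$ through
this projection. If $U''=1$, there is nothing to prove. Otherwise,
by~\eqref{e:dich}, the $U_1$-invariant subgroup $C_{P_1}(U_1^e)$ meets $W$
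trivially. The projection then embeds it equivariantly in $C_P(U^e)$, which is
centralized by $U''$ because $L\in\pv H_{p,q}$. Therefore $U_1''$ centralizes
$C_{P_1}(U_1^e)$, as required.
\end{proof}

On the other hand, the untwisted wreath products are missing from
$\pv H_{p,q}$. The group $G=(C_q\wr C_q)\wr C_q$ has exponent $e$ and derived
length $3$, and it acts faithfully on the base group of $C_p\wr G$. So
$C_p\wr G$ violates~\eqref{e:def}, and Proposition~\ref{p:wreath}, with
$\pv W=\pv{G_q}$ and $E=C_p$, produces a product that is not closed. The next
example verifies this directly.

\begin{example}\label{ex:product}
Let $\pv H=\pv H_{p,q}$. In~\eqref{e:SY}, take $G=(C_q\wr C_q)\wr C_q$, $E=C_p$
and $C=\{c\}$. By Lemma~\ref{l:SY}, $c\notin SY$. We show that $c\in\Cl(SY)$. As
in~\cite[Example~2.4]{ASS}, the two factors deal with different primes: $Y$ is
$q$-dense in $K$, being normal of index $p$, and $S$ will supply a $p$-element of
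the coset of $c$.

Let $x\mapsto\ov x$ be a homomorphism from $F$ onto $R\in\pv H$ through which
$\varphi$ and $\chi$ factor, and let $P$ be the Sylow $p$-subgroup of $R$. Choose
a Sylow $q$-subgroup $U$ of $\ov{F(A)}$, and put $U_0=U\cap\ker\varphi$. Then
$\varphi(U)=G$ and $U^e\leq U_0\leq\ov Y$. The group $P\cap\ov K$ is the Sylow
$p$-subgroup of $\ov K$, so $\chi$ maps it onto $E$. By~\eqref{e:coprime}, it
contains an element $z$ that commutes with $U_0$ and satisfies
$\chi(z)=\chi(c)$. By~\eqref{e:def}, $z$ commutes with $U''$. Since $G''\neq1$,
there is $g\in U''$ with $\varphi(g)\neq1$. Then
\[
z=gzg^{-1}\in g\ov Kg^{-1}\leq\ov S
\qquad\text{and}\qquad z^{-1}\ov c\in\ov K\cap\ker\chi=\ov Y .
\]
Hence $\ov c\in\ov S\,\ov Y$.
\end{example}

We can now state the main result.

\begin{thm}\label{t:main}
For all distinct primes $p$ and $q$, the decidable pseudovariety
$\pv H_{p,q}\subseteq\pv{G_p}\ast\pv{G_q}$ is Hall and freely indexed. However,
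there are two finitely generated $\pv H_{p,q}$-closed subgroups of a free group
whose product is not closed, and $\pv H_{p,q}$ is neither arboreous nor locally
extensible.
\end{thm}

\begin{proof}
The first assertion follows from Lemma~\ref{l:pv} and
Propositions~\ref{p:hall} and~\ref{p:weak}. The subgroups $S$ and $Y$ of
Example~\ref{ex:product} are extendible by Lemma~\ref{l:SY}. They are therefore
finitely generated and, by the Hall property, closed. Their product is not
closed, and Theorem~\ref{t:AS} gives the remaining assertions.
\end{proof}

\section{The pseudovarieties $\pv{PH}$, $\pv J\ast\pv H$ and
$\pv J\malcev\pv H$}

Background on pseudovarieties of monoids can be found in~\cite{RS}. Let $\pv J$
be the pseudovariety of finite $\mathcal J$-trivial monoids. A pseudovariety of
groups $\pv H$ gives rise to three pseudovarieties of monoids. The first,
$\pv{PH}$, is generated by the monoids of subsets of the groups in $\pv H$. The
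second, $\pv J\ast\pv H$, is generated by the semidirect products of members of
$\pv J$ by members of $\pv H$. The third, $\pv J\malcev\pv H$, is generated by
the finite monoids that have a homomorphism onto a member of $\pv H$ under which
the preimage of the identity lies in $\pv J$. One always has
\begin{equation}\label{e:chain}
\pv{PH}\subseteq\pv J\ast\pv H\subseteq\pv J\malcev\pv H .
\end{equation}
When $\pv H$ consists of all finite groups, each of the three is the
pseudovariety of block groups~\cite{HMPR}. For general $\pv H$, we recall the
following characterizations.

\begin{thm}[{\cite{AS2} and \cite[Theorem 8.3]{AS1}}]\label{t:eq}
The equality $\pv{PH}=\pv J\ast\pv H$ holds if and only if $\pv H$ is Hall. The
equality $\pv J\ast\pv H=\pv J\malcev\pv H$ holds if and only if $\pv H$ is
arboreous.
\end{thm}

In particular, the second equality implies the first. Theorems~\ref{t:main}
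and~\ref{t:eq} show at once that the converse fails.

\begin{thm}
If $p$ and $q$ are distinct primes and $\pv H=\pv H_{p,q}$, then
\[
\pv{PH}=\pv J\ast\pv H\subsetneq\pv J\malcev\pv H .
\]
\end{thm}

The supersolvable solutions of the two equations are the pseudovarieties
$\pv{G_p}\ast\pv{Ab}(d)$ with $d$ dividing $p-1$, where $\pv{Ab}(d)$ consists of
the abelian groups of exponent dividing $d$~\cite{AS3}. For the second equation,
we can now allow any bound on the Fitting length.

\begin{cor}
Let $\pv H$ be a nontrivial pseudovariety of solvable groups of bounded Fitting
length. Then the following are equivalent.
\begin{enumerate}
\item $\pv{PH}=\pv J\malcev\pv H$.
\item $\pv J\ast\pv H=\pv J\malcev\pv H$.
\item $\pv H=\pv{G_p}\ast\pv H$ for some prime $p$.
\end{enumerate}
\end{cor}

\begin{proof}
By~\eqref{e:chain}, (1) implies (2). Conditions (2) and (3) are equivalent by
Theorems~\ref{t:fitting} and~\ref{t:eq}. If they hold, then $\pv H$ is weakly
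extensible, and hence Hall by Proposition~\ref{p:hall}. Theorem~\ref{t:eq} then
gives (1).
\end{proof}

Two questions remain. We do not know whether an arboreous pseudovariety must be
locally extensible when the hypothesis of Theorem~\ref{t:fitting} is dropped.
Nor do we know whether the converse of Proposition~\ref{p:hall} holds, that is,
whether every solution of $\pv{PH}=\pv J\ast\pv H$ is weakly extensible.

\end{document}
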